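\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Exp}{\mathbb E}
\DeclareMathOperator{\Prob}{\mathbb P}
\DeclareMathOperator{\Pf}{Pf}
\newcommand{\No}{\mathcal N_{\rm o}}
\newcommand{\Ne}{\mathcal N_{\rm e}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\tP}{\widetilde P}

\begin{document}

\title{\bf Painlev\'e expressions for Laguerre interpolating\\ ensembles with arbitrary parameters}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study a three-parameter deformation of the Laguerre orthogonal ensemble. It contains the interpolating ensemble of Baik and Rains, for which Baik expressed the law of the rightmost particle through Painlev\'e V. That result requires the Laguerre parameter to be zero. We remove this restriction and obtain a Painlev\'e V expression for the law of every particle, at every finite size. The functions in the formulas are shown to be uniquely determined by their differential equations and boundary conditions. Special cases are the Laguerre orthogonal and symplectic ensembles with any parameter, and quaternion Wishart matrices of any shape with one spike.
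\end{abstract}

\section{Introduction}

Write $\Delta_N(\xi)=\prod_{i<j}(\xi_i-\xi_j)$. Let $N\ge2$ and
\begin{equation}\label{e-range}
 \alpha>-1,\qquad A>-\tfrac12,\qquad |B|<\alpha+1 .
\end{equation}
We are concerned with random particles $\xi_1>\dots>\xi_N>0$ with density
\begin{equation}\label{e-density}
 \frac1Z\,\Delta_N(\xi)\prod_{j=1}^N
 \xi_j^{\alpha+B(-1)^j}\,e^{-\frac12\xi_j+A(-1)^j\xi_j}.
\end{equation}
For $\alpha=B=0$, Baik \cite{Baik} expressed the law of $\xi_1$ through a Painlev\'e V function and its Lax pair. Our aim is to do this in the whole range \eqref{e-range} (Theorem \ref{thm-main}) and for every $\xi_k$ (Theorem \ref{thm-all}). We begin with two settings in which \eqref{e-density} occurs.

\subsection*{Laguerre ensembles and their interpolation}

When $A=B=0$, \eqref{e-density} is the Laguerre orthogonal ensemble (LOE). The squared singular values of a real Gaussian $M\times N$ matrix correspond to $\alpha=(M-N-1)/2$, so the condition $\alpha=0$ allows only the shape $M=N+1$. Increasing $A$ draws the particles together in pairs. For $\alpha=B=0$ the density was found by Baik and Rains \cite{BR} in last passage percolation with a symmetry, and it tends to a Laguerre symplectic ensemble (LSE) as $A\to\infty$. The deformation by $A$ is defined in \cite{Baik} for a general weight, and $B=0$ is its Laguerre case. Forrester and Rains \cite{FR2} computed the correlations for $\alpha=B=0$, and for a Jacobi analogue whose parameter enters as $B$ does here.

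For the Laguerre unitary ensemble (LUE), Painlev\'e V formulas hold for every Laguerre parameter \cite{TW1,BC}. For the largest eigenvalue of the finite LOE and LSE, the Painlev\'e formulas known to us are those of Baik \cite{Baik} and of Forrester and Witte \cite{FW}. Both require $\alpha=0$, and \cite{Baik} explicitly leaves the other values open. For general $\alpha$ there are Pfaffian formulas whose size grows with $N$ (e.g.\ \cite{Chiani}), and differential equations that couple ensembles of three different sizes \cite{AvM}. The result closest in form to ours is that of Tracy and Widom \cite{TW2} for the finite Gaussian ensembles. It reduces $\beta=1,4$ to $\beta=2$ together with linear differential equations. Painlev\'e II formulas for the $k$th largest eigenvalue in the limit $N\to\infty$ are due to Dieng \cite{Dieng}.

\subsection*{Spiked quaternion Wishart matrices}

Let $W$ be a $k\times M$ quaternion matrix, $M\ge2$, whose real components are independent centered Gaussians. Their variance is $\ell/2>0$ in the last column and $1/2$ elsewhere. The following is a standard rank-one computation (see Forrester \cite[Sections 3, 4]{For}), which we recall in Section \ref{sec-proof}.

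\begin{prop}\label{prop-spike}
The nonzero eigenvalues of the quaternion matrix $WW^*$ have the law of $\xi_1,\xi_3,\dots$ in \eqref{e-density}, where $A=\frac1\ell-\frac12$ and
\[
\begin{array}{lll}
 N=2k, & \alpha=B=M-k-\frac12, & \text{if } M>k,\\[2pt]
 N=2M-1, & \alpha=-B=k-M+\frac12, & \text{if } M\le k.
\end{array}
\]
\end{prop}

None of these cases has $\alpha=0$. Painlev\'e II formulas for the largest eigenvalue of this model are known in the large size limit \cite{Wang,BV,For}. The theorems below apply at finite size.

\subsection*{Results}

We first specify the Painlev\'e function. Let $n\ge1$ be an integer, let $a>-1$ and $0<\gamma\le1$, and put $\eta=(n-1)!\,\Gamma(n+a)$. Primes on functions of $x$ denote $d/dx$.

\begin{prop}\label{prop-PV}
The Painlev\'e V equation in $\sigma$-form,
\begin{equation}\label{e-PV}
 (x\sigma'')^2=\bigl(\sigma+(2n+a-x)\sigma'\bigr)^2
 -4(\sigma')^2\bigl(n(n+a)+x\sigma'-\sigma\bigr),
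\end{equation}
has exactly one real analytic solution on $(0,\infty)$ such that
\begin{equation}\label{e-sigmainf}
 \sigma(x)\sim\gamma\,\eta^{-1}x^{2n+a-1}e^{-x},\qquad x\to\infty .
\end{equation}
There are unique real analytic functions $U,V,q,p$ on $(0,\infty)$, positive for large $x$, with $U(\infty)=n(n+a)\eta$ and
\begin{equation}\label{e-UVqp}
\begin{gathered}
 UV=n(n+a)+x\sigma'-\sigma>0,\qquad
 \frac{U'}{U}=\frac{\sigma+(2n+a-x)\sigma'+x\sigma''}{2\,(n(n+a)+x\sigma'-\sigma)},\\
 q^2=xU',\qquad pq=-x\sigma'.
\end{gathered}
\end{equation}
\end{prop}

Set
\begin{equation}\label{e-F}
 F(x)=\exp\Bigl\{-\frac12\int_x^\infty\sigma(t)\frac{dt}{t}\Bigr\}.
\end{equation}
The existence of $\sigma$ is known \cite{TW1,BC}. For $\gamma=1$, $F^2$ is the largest eigenvalue distribution of the LUE of size $n$ with weight $s^ae^{-s}$.

For the ensemble \eqref{e-density} we always take
\[
 n=N-1,\qquad a=2\alpha+1 .
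\]
Given two more parameters $\nu$ and $b$, we write
\begin{equation}\label{e-notation}
\begin{gathered}
 \mu=N+\alpha-\nu,\qquad \hat\nu=2n+a+1-\nu,\qquad g(x)=x^{\mu}e^{(b-\frac12)x},\\
 \chi(b)={}_2F_1(n,n+a;\nu;b),\qquad \hat\chi(b)={}_2F_1(n,n+a;\hat\nu;1-b),
\end{gathered}
\end{equation}
and $\chi',\hat\chi'$ are the derivatives in $b$.

\begin{thm}\label{thm-main}
Assume \eqref{e-range}. Let $\gamma=1$, $\nu=N+\alpha+(-1)^NB$ and $b=\frac12-(-1)^NA$. Then for $x>0$,
\begin{equation}\label{e-main}
 \Prob(\xi_1\le x)=F\,(RS+YT)\times
 \begin{cases}
 \dfrac1{\eta\,\chi'(b)}, & N \text{ even},\\[10pt]
 \dfrac{b^\nu}{\Gamma(\nu)\,g(x)}, & N\text{ odd},
 \end{cases}
\end{equation}
where $(S,T)(x)$ and $\Psi(x,b)=(Y,X,R)^{t}$ are characterized as follows.
\begin{itemize}
\item[(i)] (Linear system) $(S,T)$ is the unique solution of
\begin{equation}\label{e-ST}
 2xS'=-qT,\qquad 2xT'=-pS
\end{equation}
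whose limit as $x\to\infty$ is $(0,1)$ for even $N$ and $(1,0)$ for odd $N$. It does not depend on $A$ or $B$.

\item[(ii)] (Lax pair) $\Psi$ satisfies
\begin{align}
 x\frac{\partial\Psi}{\partial x}&=
 \begin{pmatrix}0&0&q\\ 0&0&bp\\ (1-b)p&q&\mu+(b-\frac12)x\end{pmatrix}\Psi,
 \label{e-Laxx}\\
 \frac{\partial\Psi}{\partial b}&=
 \begin{pmatrix}
 \frac{\hat\nu}{1-b}-\frac\nu b&\frac{U}{b(1-b)}&-\frac q{1-b}\\[4pt]
 V&0&p\\[2pt]
 -p&\frac qb&x-\frac\nu b
 \end{pmatrix}\Psi .\label{e-Laxb}
\end{align}

\item[(iii)] (Normalization at $b=0$) For each $x>0$, $\Psi$ is entire in $b$. It is the only solution of \eqref{e-Laxb} that is analytic at $b=0$ and has $X=1$ there.

\item[(iv)] (Normalization at $x=\infty$) For $0<b<1$, $\Psi$ is the only solution of \eqref{e-Laxx} with
\[
 \lim_{x\to\infty}(Y,X,R/g)=\bigl(\eta\chi'(b),\ \chi(b),\ \Gamma(\nu)b^{-\nu}\bigr).
\]
\end{itemize}
\end{thm}

The same equations govern the other particles. Let $\No$ and $\Ne$ be the numbers of particles in $(x,\infty)$ with odd and with even index. Then
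\[
 \Prob(\xi_{2k+1}\le x)=\Prob(\No\le k),\qquad
 \Prob(\xi_{2k+2}\le x)=\Prob(\Ne\le k).
\]
It therefore suffices to find the polynomials $\Exp(1-\gamma)^{\No}$ and $\Exp(1-\gamma)^{\Ne}$ for $0<\gamma\le1$. There are four cases:
\begin{equation}\label{e-table}
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|c|c|c|c}
 & N&\mathcal N&(\nu,\,b)&(Y_\infty,\,X_\infty,\,R_\infty)\\ \hline
 \rm I&\text{even}&\No&(N+\alpha+B,\ \frac12-A)&(\eta\chi',\ \chi,\ \gamma^{1/2}\Gamma(\nu)b^{-\nu})\\
 \rm II&\text{odd}&\No&(N+\alpha-B,\ \frac12+A)&(\eta\chi',\ \chi,\ \gamma^{-1/2}\Gamma(\nu)b^{-\nu})\\
 \rm III&\text{even}&\Ne&(N+\alpha-B,\ \frac12+A)&(\eta\hat\chi',\ \hat\chi,\ 0)\\
 \rm IV&\text{odd}&\Ne&(N+\alpha-B,\ \frac12+A)&\text{not needed}
\end{array}
\end{equation}

\begin{thm}\label{thm-all}
Assume \eqref{e-range} and let $0<\gamma\le1$. Define $F,U,V,q,p$ with this $\gamma$, and $(S,T)$ as in Theorem \ref{thm-main} (i). In cases I--III and for $0<b<1$, equation \eqref{e-Laxx} has a unique solution with
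\[
 \lim_{x\to\infty}(Y,X,R/g)=(Y_\infty,X_\infty,R_\infty).
\]
This solution satisfies \eqref{e-Laxb}, and it continues analytically along the real $b$-axis to all values with $A>-\frac12$. For all such $A$ and all $x>0$,
\begin{equation}\label{e-all}
 \Exp(1-\gamma)^{\mathcal N}=
 \begin{cases}
 F\,(RS+YT)/Y_\infty&\text{in cases I and III},\\
 F\,(RS+YT)/(g\,R_\infty)&\text{in case II},\\
 F\,S&\text{in case IV}.
 \end{cases}
\end{equation}
\end{thm}

For the classical ensembles the $3\times3$ system can be eliminated. Let $S_\theta$ be the first component of the solution of \eqref{e-ST} that tends to $(1,-\theta)$ as $x\to\infty$.

\begin{cor}\label{cor-LOE}
Let $0<\gamma\le1$. For the LOE with weight $s^\alpha e^{-s/2}$, for every $\alpha>-1$ and $N\ge2$,
\begin{equation}\label{e-LOE}
 \Exp(1-\gamma)^{\No}=F\,S_{\sqrt\gamma/\Lambda},\qquad
 \Exp(1-\gamma)^{\Ne}=F\,S_0,
\end{equation}
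where $\Lambda=\pi^{-1/2}\,2^{N+\alpha-1}\,\Gamma(\frac N2)\,\Gamma(\alpha+\frac{N+1}2)$.
For the LSE with density proportional to $\Delta_r(\zeta)^4\prod_{j=1}^r\zeta_j^{a+1}e^{-\zeta_j}$, $a>-1$, take $n=2r$. Then
\begin{equation}\label{e-LSE}
 \Exp(1-\gamma)^{\#\{j:\,\zeta_j>x\}}=F\,S_0 .
\end{equation}
In particular, with $\gamma=1$, the largest eigenvalue distributions are $FS_{1/\Lambda}$ for the LOE and $FS_0$ for the LSE. Finally, for every $\alpha>-\frac12$, the generating function of the LSE with weight $\zeta^{2\alpha}e^{-\zeta}$ is given by case III of \eqref{e-all} with $N=2r$ and $B=\alpha$.
\end{cor}

\begin{rem}
For $(n,a,\gamma)=(N,0,1)$, \eqref{e-PV} and \eqref{e-sigmainf} are the equation and the boundary condition of the function called $\theta$ in \cite{Baik}. Proposition \ref{prop-PV} thus supplies the uniqueness that is left open there.
\end{rem}

\begin{rem}
At $\alpha=B=0$, \eqref{e-main} evaluates the distribution of \cite{Baik} in a different form, with $(n,a)=(N-1,1)$ in place of $(N,0)$. The pair $(S,T)$ plays the role of the explicit exponentials $\mathrm E_N^{\pm1}$ of that paper. We have no exponential formula for it for general $\alpha$. It can, however, also be computed from the finite recurrence \eqref{e-rec}.
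\end{rem}

The proof in \cite{Baik} passes through a discrete percolation model, which is the source of the condition $\alpha=0$. We work with the density itself. In Section \ref{sec-pf} we integrate over alternate particles, a classical device used systematically in \cite{FR1}. This gives a Pfaffian in which $A$ and $B$ enter through a single row and column. Section \ref{sec-op} evaluates it with polynomials orthogonal for a Laguerre weight with a jump. The idea of writing a skew form in such a basis comes from \cite{AFNvM}. Mays, Ponsaing and Schehr \cite{MPS} applied it to Gaussian weights with a cutoff, and our skew moment matrix is the Laguerre counterpart of theirs. Section \ref{sec-PV} proves Proposition \ref{prop-PV}, Section \ref{sec-lax} derives the linear equations, and Section \ref{sec-proof} finds the boundary values and completes the proofs.

\section{First formula: a Pfaffian}\label{sec-pf}

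Fix $x>0$ and put $\kappa=1-\gamma$. Let $m(s)=1$ for $s<x$ and $m(s)=\kappa$ for $s>x$. We use functions $\varphi(s)$ that equal a branch $\varphi_-$ on $(0,x)$ and a branch $\varphi_+$ on $(x,\infty)$, both branches being smooth on $(0,\infty)$. Derivatives act on each branch separately, and $\dot\varphi=\partial_s\varphi$. We call $\varphi$ \emph{admissible} if, for some $\delta>0$, both $\varphi$ and $s\dot\varphi$ are $O(s^{\delta-a-1})$ at $0$ and, when $\gamma<1$, $O(e^{(1-\delta)s})$ at $\infty$. For admissible $\varphi,\psi$, at least one of them a polynomial, define
\begin{align}
 \ip\varphi\psi&=\int_0^\infty\varphi\psi\,s^ae^{-s}m(s)\,ds,\qquad
 \omega(\varphi,\psi)=\ip\varphi{s\dot\psi}-\ip{s\dot\varphi}\psi,\label{e-forms}\\
 [\varphi]&=\gamma^{-1/2}x^{(a+1)/2}e^{-x/2}\bigl(\varphi_-(x)-\kappa\varphi_+(x)\bigr).\label{e-bracket}
\end{align}
For a polynomial $Q$ this gives $[Q]=\gamma^{1/2}x^{(a+1)/2}e^{-x/2}Q(x)$.

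For even $k$ let $\Phi(\varphi_1,\dots,\varphi_k)=\Pf(\omega(\varphi_i,\varphi_j))$. For odd $k$, first enlarge the antisymmetric matrix by a last column $([\varphi_1],\dots,[\varphi_k],0)^t$ and the corresponding row. In both cases $\Phi$ is multilinear and alternating. Put
\[
 \Phi_k=\Phi(1,s,\dots,s^{k-1}),\qquad \Phi_0=1,\qquad \Phi_{-1}=0.
\]

Take $(\nu,b)$ from \eqref{e-table} and let $c=\nu-n$. By \eqref{e-range} we have $0<c<a+1$, so $\nu>1$ and $\hat\nu>1$. Also $\mu=\frac{a+1}2-c$. We have $b<1$ in case I and $b>0$ in the other cases. Define
\begin{equation}\label{e-f}
\begin{aligned}
 f_-(s)&=s^{-c}e^{bs}\int_0^st^{\nu-1}e^{-bt}dt
 =s^n\int_0^1t^{\nu-1}e^{bs(1-t)}dt,\\
 f_+(s)&=-s^{-c}e^{bs}\int_s^\infty t^{\nu-1}e^{-bt}dt
 =-s^n\int_1^\infty t^{\nu-1}e^{bs(1-t)}dt\quad(b>0).
\end{aligned}
\end{equation}
Let $f=f_-$ in case I and $f=f_+$ in case III. In case II let $f$ equal $f_-$ on $(0,x)$ and $f_+$ on $(x,\infty)$. At $0$ we have $f_-=O(s^n)$ and $f_+=O(s^{-c})$. At $\infty$, up to powers of $s$, we have $f_-=O(1+e^{bs})$ and $f_+=O(1)$. The first and second forms in \eqref{e-f} give, respectively,
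\begin{equation}\label{e-fode}
 s\dot f=(bs-c)f+s^n,\qquad b\,\partial_bf=s\dot f-nf=(bs-\nu)f+s^n .
\end{equation}
Hence $f$ is admissible in each case.

\begin{lem}\label{lem-pf}
With $(c)_n=c(c+1)\cdots(c+n-1)$,
\[
 (c)_n\,Z\,\Exp\kappa^{\mathcal N}=
 \begin{cases}
 \Phi(1,\dots,s^{n-1},f)&\text{in cases I and III},\\
 \gamma^{1/2}g(x)^{-1}\,\Phi(1,\dots,s^{n-1},f)&\text{in case II},\\
 \Gamma(\nu)b^{-\nu}\,\Phi_n&\text{in case IV}.
 \end{cases}
\]
\end{lem}

\begin{proof}
We integrate out the particles of even index in case I, and those of odd index otherwise. These carry the weight $v(s)=s^{c-1}e^{-bs}$. The remaining particles $y_1<\dots<y_r$, $r=\lfloor N/2\rfloor$, carry the weight $u(s)=s^{a-c}e^{-(1-b)s}$.

Let $E(s)$ be the row vector with entries $(c+j)s^j-bs^{j+1}$ for $0\le j<n$ and last entry $s^n$. The determinant with rows $E(\xi_N),\dots,E(\xi_1)$ equals $(c)_n\Delta_N(\xi)$. Put
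\[
 \phi_\pm=(1,s,\dots,s^{n-1},f_\pm),\qquad G_\pm=s^ce^{-bs}\phi_\pm .
\]
Then $\dot G_\pm=vE$ and $G_-(0)=0$. If $b>0$, then also $G_+(\infty)=0$ and $G_-(\infty)=(0,\dots,0,\Gamma(\nu)b^{-\nu})$. Each $y_j$ contributes the row $\dot G_\pm(y_j)$ and the factor $u(y_j)/v(y_j)$. Each other particle ranges over one of the intervals into which the $y_j$ cut $(0,\infty)$. Integrating it replaces its row by the increment of $G_\pm$ over that interval.

In cases I, III and IV we have $\kappa^{\mathcal N}=\prod_jm(y_j)$. In case I, summing the increments from the left turns the rows into the pairs $(G_-(y_j),\dot G_-(y_j))$. Case IV is the same, with an extra last row $G_-(\infty)$. In case III, summing from the right gives the pairs $(\dot G_+(y_j),-G_+(y_j))$. These may be replaced by $(G_+(y_j),\dot G_+(y_j))$.

In case II, let $(y,\tilde y)$ be the interval that contains $x$, and let $\xi$ be the particle in it. Then $\kappa^{\No}=m(\xi)\prod_jm(y_j)$. Treat the rows to the left of this interval as in case I, and those to the right as in case III. The row of $\xi$ integrates to
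\[
 G_-(x)-G_-(y)+\kappa\bigl(G_+(\tilde y)-G_+(x)\bigr).
\]
Each of $G_-(y)$ and $G_+(\tilde y)$ is zero or is another row of the determinant. So this row may be replaced by
\[
 G_-(x)-\kappa G_+(x)=\gamma^{1/2}g(x)^{-1}\bigl([1],\dots,[s^{n-1}],[f]\bigr).
\]
It moves to the last position past an even number of rows.

In all cases, a pair $(G_\pm,\dot G_\pm)$ with the factor $u/v$ is equivalent to the pair $(\phi_\pm,\dot\phi_\pm)$ with the factor $s^{2c}e^{-2bs}u/v=s^{a+1}e^{-s}$. Now use de Bruijn's identity \cite{deBruijn}: for $\phi=(\varphi_1,\dots,\varphi_{2r})$,
\begin{multline}\label{e-dB}
 \int_{0<y_1<\dots<y_r}\det\bigl(\phi(y_1);\dot\phi(y_1);\dots;\phi(y_r);\dot\phi(y_r)\bigr)
 \prod_jy_j^{a+1}e^{-y_j}m(y_j)\,dy_j\\
 =\Pf\bigl(\omega(\varphi_i,\varphi_j)\bigr).
\end{multline}
This settles cases I and III. In cases II and IV, first expand the determinant along its last row. In case II the result is the expansion of the enlarged Pfaffian along its last column. In case IV only one term survives.
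\end{proof}

\section{Second formula: orthogonal polynomials}\label{sec-op}

Let $P_j$ be the monic orthogonal polynomials for $\ip\cdot\cdot$. Set
\[
 h_j=\ip{P_j}{P_j},\quad q_j=[P_j],\quad p_j=\frac{q_{j-1}}{h_{j-1}},\quad p_0=0,\quad
 \sigma_n=\sum_{j<n}\frac{q_j^2}{h_j}.
\]
These are real analytic in $x>0$. In Section \ref{sec-PV} we show that
\begin{equation}\label{e-ident}
 \sigma=\sigma_n,\qquad U=h_n,\qquad V=1/h_{n-1},\qquad q=q_n,\qquad p=p_n
\end{equation}
are the functions of Proposition \ref{prop-PV}. Until then, \eqref{e-ident} is their definition.

Let $\Pi\varphi=\sum_{j<n}\ip{P_j}\varphi P_j/h_j$ and $\varphi^\perp=\varphi-\Pi\varphi$, so that $P_n=(s^n)^\perp$. Put $\tP=VP_{n-1}$ and $K=\sum_{j<n}q_jP_j/h_j$. Then $[\tP]=p$ and
\begin{equation}\label{e-repr}
 \ip K\varphi=[\Pi\varphi],\qquad
 \ip\tP\varphi=\text{the coefficient of $s^{n-1}$ in }\Pi\varphi .
\end{equation}
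For a constant $t$ let
\[
 L_t=s\,\partial_s+\tfrac{a+1}2-ts .
\]
Let $Q$ be a polynomial and $\varphi$ admissible. Integrating $m\,\partial_s(s^{a+1}e^{-s}Q\varphi)$ on each side of $x$ gives
\begin{equation}\label{e-parts}
 \ip{L_{1-t}Q}\varphi+\ip Q{L_t\varphi}=[Q][\varphi].
\end{equation}

\begin{lem}\label{lem-key}
For $n\ge1$ and admissible $\varphi$,
\begin{equation}\label{e-key}
 \Phi(1,\dots,s^{n-1},\varphi)=[\varphi^\perp]\,\Phi_n+\ip{P_n}\varphi\,\Phi_{n-1}.
\end{equation}
In particular,
\begin{equation}\label{e-rec}
 \Phi_{n+1}=q_n\Phi_n+h_n\Phi_{n-1},\qquad n\ge0 .
\end{equation}
\end{lem}

\begin{proof}
The left side of \eqref{e-key} equals $\Phi(P_0,\dots,P_{n-1},\varphi^\perp)$. The polynomial $-2L_{1/2}P_j$ is monic of degree $j+1$. Hence for $j<n$, by \eqref{e-parts},
\begin{align*}
 \omega(P_j,\varphi^\perp)&=\ip{P_j}{L_{1/2}\varphi^\perp}-\ip{L_{1/2}P_j}{\varphi^\perp}\\
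 &=q_j[\varphi^\perp]-2\ip{L_{1/2}P_j}{\varphi^\perp}
 =q_j[\varphi^\perp]+\delta_{j,n-1}\ip{P_n}\varphi .
\end{align*}
If $n$ is odd, \eqref{e-key} follows from the linearity of the Pfaffian in its last column. If $n$ is even, subtract $[\varphi^\perp]$ times the added column from the column of $\varphi^\perp$, and do the same with the rows. The column of $\varphi^\perp$ then has at most two nonzero entries, both next to the diagonal. Expansion along it gives \eqref{e-key}. For \eqref{e-rec} take $\varphi=s^n$. The case $n=0$ is the definition of $\Phi_1$.
\end{proof}

In cases I--III we now define
\begin{equation}\label{e-YXR}
 Y=\ip{P_n}f,\qquad X=1+b\ip\tP f,\qquad R=[f^\perp],
\end{equation}
so that
\begin{equation}\label{e-second}
 \Phi(1,\dots,s^{n-1},f)=R\,\Phi_n+Y\,\Phi_{n-1}.
\end{equation}
All the differential equations will follow from the next lemma and two rules that are immediate from \eqref{e-forms} and \eqref{e-bracket}. If the polynomial $Q$ and the branches of $\psi$ depend on $x$, then
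\begin{align}
 x\ip Q\psi'&=[Q][\psi]+\ip{x\partial_xQ}\psi+\ip Q{x\partial_x\psi},\label{e-rule1}\\
 x[\psi]'&=[L_t\psi]+(t-\tfrac12)x[\psi]+[x\partial_x\psi]\qquad\text{for any }t.\label{e-rule2}
\end{align}

\begin{lem}\label{lem-ladder}
Let $\varphi$ be admissible, with branches independent of $x$. Then
\begin{align}
 L_t\varphi^\perp&=(L_t\varphi)^\perp+[\varphi^\perp]K+(1-t)\ip{P_n}\varphi\tP+t\ip\tP\varphi P_n,\label{e-L}\\
 L_0P_n&=\bigl(n+\tfrac{a+1}2\bigr)P_n+qK+U\tP,\label{e-L0}\\
 L_1\tP&=-\bigl(n+\tfrac{a-1}2\bigr)\tP+pK-VP_n,\label{e-L1}\\
 x\partial_x\varphi^\perp&=-[\varphi^\perp]K,\qquad x\partial_x\tP=-pK.\label{e-dx}
\end{align}
\end{lem}

\begin{proof}
A polynomial of degree at most $n$ is determined by its coefficient of $s^n$ and its pairings with the polynomials $Q$ of degree less than $n$.

The difference $L_t\varphi^\perp-(L_t\varphi)^\perp=\Pi L_t\varphi-L_t\Pi\varphi$ is such a polynomial. Its coefficient of $s^n$ is $t\ip\tP\varphi$. By \eqref{e-parts} and \eqref{e-repr}, its pairing with $Q$ is
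\[
 [Q][\varphi^\perp]-\ip{L_{1-t}Q}{\varphi^\perp}
 =[\varphi^\perp]\ip KQ+(1-t)\ip{P_n}\varphi\ip\tP Q .
\]
This proves \eqref{e-L}, and \eqref{e-L0} is the case $\varphi=s^n$, $t=0$. Likewise, the coefficient of $s^n$ in $L_1\tP$ is $-V$, and
\[
 \ip Q{L_1\tP}=p[Q]-\ip{L_0Q}\tP=p\ip KQ-\bigl(n+\tfrac{a-1}2\bigr)\ip\tP Q .
\]
This is \eqref{e-L1}. Finally, $\partial_x\varphi^\perp$ and $\partial_x\tP$ are polynomials of degree less than $n$. For fixed $Q$, the pairings $\ip Q{\varphi^\perp}$ and $\ip Q\tP$ do not depend on $x$. So \eqref{e-rule1} gives \eqref{e-dx}.
\end{proof}

\section{Painlev\'e V}\label{sec-PV}

Here we prove Proposition \ref{prop-PV} together with the identification \eqref{e-ident}. The system \eqref{e-TW} is a form of the one in \cite{TW1}. We derive it because we need the exact normalization.

\subsection*{Existence}

By \eqref{e-rule1}, $xh_j'=q_j^2$. Apply \eqref{e-rule2} to $P_n$ with $t=0$ and to $\tP$ with $t=1$, and use Lemma \ref{lem-ladder}. The terms containing $[K]$ cancel, and we obtain
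\begin{equation}\label{e-TW}
\begin{aligned}
 2xq'&=(2n+a+1-x)q+2Up,& xU'&=q^2,\\
 2xp'&=-(2n+a-1-x)p-2Vq,\quad& xV'&=-p^2 .
\end{aligned}
\end{equation}
The equation for $q$ also holds for $n=0$. The equation for $p_{n+1}=q_n/h_n$ reads
\[
 2xq_n'=2q_n^3/h_n-(2n+a+1-x)q_n-2q_{n+1}.
\]
Averaging the two expressions for $2xq_n'$ gives
\begin{equation}\label{e-qn}
 2xq_n'=h_np_n+q_n^3/h_n-q_{n+1},\qquad n\ge0 .
\end{equation}
Hence $x(q_j^2/h_j)'=p_jq_j-p_{j+1}q_{j+1}$. Summing over $j<n$, we find $x\sigma'=-pq$.

As $x\to\infty$, the moments of $\ip\cdot\cdot$ tend to those of $s^ae^{-s}$. So the coefficients of $P_j$ converge, and
\begin{equation}\label{e-hq}
 h_j\to j!\,\Gamma(j+a+1),\qquad q_j\sim\gamma^{1/2}x^{j+(a+1)/2}e^{-x/2}.
\end{equation}
This gives \eqref{e-sigmainf}, $U(\infty)=n(n+a)\eta$ and $V(\infty)=1/\eta$.

Put $\lambda=2n+a$ and $H=Vq^2+Up^2$. From \eqref{e-TW} and $x\sigma'=-pq$,
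\[
 x^2\sigma''=Vq^2-Up^2=x(UV)',\qquad (H/x)'=(\lambda-x)\sigma''.
\]
Integration from $\infty$ yields
\[
 UV=n(n+a)+x\sigma'-\sigma,\qquad H=x\bigl(\sigma+(\lambda-x)\sigma'\bigr).
\]
The identity $(Vq^2-Up^2)^2=H^2-4UV(pq)^2$ is now \eqref{e-PV}. Since $U'/U=(H+x^2\sigma'')/(2xUV)$, all the relations \eqref{e-UVqp} hold. Given $\sigma$, they determine $U$, then $V$, and then the analytic functions $q$ and $p$.

\subsection*{Uniqueness}

Let $\sigma$ be any real analytic solution of \eqref{e-PV} and \eqref{e-sigmainf}, and put $\epsilon(x)=x^{\lambda-1}e^{-x}$. For large $x$, \eqref{e-PV} gives $|\sigma''|\le C(|\sigma|+|\sigma'|)$ wherever $|\sigma'|\le1$. By the mean value theorem, each interval $[x,x+1]$ contains a point at which $\sigma'=O(\epsilon)$. Gronwall's inequality, started at that point, shows that $|\sigma'|$ stays below $1$ and is $O(\epsilon)$ on the whole interval.

Since $\sigma''$ is analytic and not identically zero, we may differentiate \eqref{e-PV} and cancel the factor $2\sigma''$:
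\[
 x^2\sigma'''+x\sigma''=(\lambda-x)\sigma+\bigl((\lambda-x)^2-4n(n+a)\bigr)\sigma'
 +4\sigma\sigma'-6x(\sigma')^2 .
\]
The difference $d$ of two such solutions therefore solves a linear equation
\begin{equation}\label{e-lin}
 d'''+\frac{d''}x=\Bigl(1-\frac{2\lambda}x+O(x^{-2})\Bigr)d'-\Bigl(\frac1x+O(x^{-2})\Bigr)d .
\end{equation}
We use Levinson's theorem \cite[Ch.~3, Theorem 8.1]{CL} in the following form. Let $C_0$ have distinct real eigenvalues $z_i$ with eigenvectors $v_i$, and let $C_0+C_1/x$ have eigenvalues $z_i+r_i/x+O(x^{-2})$. Then $y'=(C_0+C_1/x+O(x^{-2}))y$ has a basis of solutions $x^{r_i}e^{z_ix}(v_i+o(1))$.

For \eqref{e-lin} we have $v_i=(1,z_i,z_i^2)^t$, and the eigenvalues are the roots of $z^3+z^2/x-(1-2\lambda/x)z+1/x$. Up to $O(x^{-2})$ these are
\[
 1-\frac{\lambda+1}x,\qquad \frac1x,\qquad -1+\frac{\lambda-1}x .
\]
So \eqref{e-lin} has a basis of solutions asymptotic to $x^{-\lambda-1}e^x$, $x$ and $\epsilon(x)$. As $d=o(\epsilon)$, it vanishes for large $x$, and hence identically. This proves Proposition \ref{prop-PV}. \qed

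\section{The linear equations}\label{sec-lax}

\begin{lem}\label{lem-Phi}
For $n\ge1$,
\[
 2x\Phi_n'=\sigma_n\Phi_n-q_n\Phi_{n-1},\qquad
 2x\Phi_{n-1}'=\sigma_n\Phi_{n-1}-p_n\Phi_n .
\]
\end{lem}

\begin{proof}
Both identities are trivial for $n=0$. Assume them for $n$. By \eqref{e-rec},
\[
 \sigma_{n+1}\Phi_n-p_{n+1}\Phi_{n+1}=\sigma_n\Phi_n-q_n\Phi_{n-1}=2x\Phi_n',
\]
which is the second identity for $n+1$. For the first, differentiate \eqref{e-rec} and use $xh_n'=q_n^2$ and \eqref{e-qn}:
\begin{align*}
 2x\Phi_{n+1}'&=\sigma_n\Phi_{n+1}+q_n^2\Phi_{n-1}+(2xq_n'-h_np_n)\Phi_n\\
 &=\sigma_n\Phi_{n+1}+\frac{q_n^2}{h_n}\bigl(h_n\Phi_{n-1}+q_n\Phi_n\bigr)-q_{n+1}\Phi_n\\
 &=\sigma_{n+1}\Phi_{n+1}-q_{n+1}\Phi_n .\qedhere
\end{align*}
\end{proof}

\begin{lem}\label{lem-Lax}
In cases I--III, the functions \eqref{e-YXR} satisfy \eqref{e-Laxx} and \eqref{e-Laxb}.
\end{lem}

\begin{proof}
Write $X_0=\ip\tP f$, so that $X=1+bX_0$. By \eqref{e-fode}, $L_bf=\mu f+s^n$.

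We begin with the derivatives in $x$. Since $Y=\ip{P_n}{f^\perp}$, and $\partial_xP_n$ and $\partial_xf^\perp$ have degree less than $n$, \eqref{e-rule1} gives $xY'=qR$. By \eqref{e-dx}, $x\partial_x\Pi f=RK$. Taking the coefficient of $s^{n-1}$ gives $xX_0'=pR$, so $xX'=bpR$. By \eqref{e-L},
\[
 L_bf^\perp=\mu f^\perp+RK+(1-b)Y\tP+XP_n .
\]
Then \eqref{e-rule2} with $t=b$, together with \eqref{e-dx}, gives
\[
 xR'=\bigl(\mu+(b-\tfrac12)x\bigr)R+(1-b)pY+qX .
\]
This proves \eqref{e-Laxx}.

For the derivatives in $b$, note that only $f$ depends on $b$ in the pairings and brackets. From \eqref{e-parts}, \eqref{e-L0}, \eqref{e-L1} and $[f]-\ip Kf=R$ we get
\begin{align}
 \ip\tP{L_0f}&=pR+\bigl(n+\tfrac{a-1}2\bigr)X_0+VY,\label{e-b1}\\
 \ip{P_n}{L_1f}&=qR-\bigl(n+\tfrac{a+1}2\bigr)Y-UX_0.\label{e-b2}
\end{align}
By \eqref{e-fode}, $\partial_b(bf)=s\dot f-(n-1)f=L_0f-(n+\frac{a-1}2)f$. So \eqref{e-b1} gives $\partial_bX=VY+pR$, the second row of \eqref{e-Laxb}.

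Since $L_1f=\mu f+s^n-(1-b)sf$ and $\hat\nu=\mu+n+\frac{a+1}2$, equation \eqref{e-b2} becomes
\[
 (1-b)\ip{P_n}{sf}=\hat\nu Y+U(1+X_0)-qR .
\]
By \eqref{e-fode}, $b\,\partial_bY=b\ip{P_n}{sf}-\nu Y+U$. Combining these two equations,
\begin{equation}\label{e-bY}
 b(1-b)\,\partial_bY=\bigl(b\hat\nu-(1-b)\nu\bigr)Y+UX-bqR,
\end{equation}
which is the first row.

Finally, the difference of the cases $t=0$ and $t=1$ of \eqref{e-L} is $sf^\perp=(sf)^\perp+Y\tP-X_0P_n$. Thus $[(sf)^\perp]=xR-pY+qX_0$, and by \eqref{e-fode}
\[
 b\,\partial_bR=b[(sf)^\perp]-\nu R+q=(bx-\nu)R-bpY+qX .
\]
This is the third row.
\end{proof}

\section{Asymptotics as $x\to\infty$ and the proofs of the results}\label{sec-proof}

We write $O^*(\cdot)$ for a bound that holds up to a power of $x$.

\subsection*{Proof of Theorem \ref{thm-all}}

\emph{The pair $(S,T)$.} By \eqref{e-rec} and \eqref{e-hq}, $\Phi_k=O^*(e^{-x/2})$ for odd $k$. For even $k$, $\Phi_k$ tends to the positive limit of $h_1h_3\cdots h_{k-1}$. Let $\Phi_\infty$ be the limit of whichever of $\Phi_n,\Phi_{n-1}$ has even index, and set
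\[
 (S,T)=\frac{(\Phi_n,\Phi_{n-1})}{\Phi_\infty F}.
\]
Since $2xF'=\sigma F$, Lemma \ref{lem-Phi} gives \eqref{e-ST}. The limits at $\infty$ are those in Theorem \ref{thm-main} (i).

\emph{Uniqueness.} A linear system whose coefficients are absolutely integrable at $\infty$ has exactly one solution with a prescribed limit there. This applies to \eqref{e-ST}, because $p,q=O^*(e^{-x/2})$. In the variables $(Y,X,R/g)$, the nonzero coefficients of \eqref{e-Laxx} are constant multiples of $qg^{\pm1}/x$ and $pg^{\pm1}/x$. They are $O^*(e^{-bx}+e^{-(1-b)x})$, so the same applies when $0<b<1$.

\emph{The limits of $\Psi$.} For fixed $x$, the functions \eqref{e-YXR} are analytic in $\operatorname{Re}b<1$ in case I, and in $\operatorname{Re}b>0$ in cases II and III. This gives the analytic continuation. The pairings $\ip{P_j}f$ converge as $x\to\infty$, locally uniformly in $b$. This holds on these half-planes in cases I and III, and on $0<\operatorname{Re}b<1$ in case II. The limits are the Laguerre pairings with $f_-$ in cases I and II, and with $f_+$ in case III. For real $b>0$, in all three cases,
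\begin{equation}\label{e-growth}
 \ip{P_j}f=O^*(1+e^{(b-1)x}),\qquad [\Pi f]/g=O^*(e^{-bx}+e^{-x}).
\end{equation}
Put $J_-=\int_0^xt^{\nu-1}e^{-bt}dt$ and $J_+=\int_x^\infty t^{\nu-1}e^{-bt}dt$. In cases I, II and III, respectively, $[f]/g$ equals
\[
 \gamma^{1/2}J_-,\qquad \gamma^{-1/2}(J_-+\kappa J_+),\qquad -\gamma^{1/2}J_+ .
\]
Hence $R/g$ tends to the value $R_\infty$ in \eqref{e-table} whenever $b>0$.

Let $\bar Y(b),\bar X(b)$ be the limits of $Y,X$. For $0<b<1$, both $pR$ and $qR$ tend to $0$. The second row of \eqref{e-Laxb} and equation \eqref{e-bY} then give $\bar Y=\eta\,\partial_b\bar X$ and
\[
 b(1-b)\,\partial_b^2\bar X+\bigl(\nu-(2n+a+1)b\bigr)\partial_b\bar X-n(n+a)\bar X=0 .
\]
This is the hypergeometric equation. Its exponents are $0,1-\nu$ at $b=0$ and $0,1-\hat\nu$ at $b=1$. As $\nu,\hat\nu>1$, the solutions analytic at either point form a one-dimensional space. In cases I and II, $\bar X$ extends analytically to $b=0$ with value $1$, so $\bar X=\chi$. In case III, $\bar X$ is analytic at $b=1$, so $\bar X=C\hat\chi$ with $C$ independent of $b$. In cases I and III these identities extend to the respective half-planes.

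\emph{The formula.} By Lemma \ref{lem-pf} and \eqref{e-second}, $\Exp\kappa^{\mathcal N}$ is a multiple, independent of $x$, of
\[
 F(RS+YT)\ \text{ (I, III)},\qquad F(RS+YT)/g\ \text{ (II)},\qquad FS\ \text{ (IV)}.
\]
The multiple is fixed by the fact that $\Exp\kappa^{\mathcal N}\to1$ as $x\to\infty$. Case IV is immediate.

In cases I and III, $n$ is odd, so $T\to1$ and $S=O^*(e^{-x/2})$. Moreover $R=O^*(e^{-x/2}(1+e^{bx}))$ with $b<1$ in case I, and $R=O^*(e^{-x/2})$ in case III. So $RS\to0$, and the multiple is $1/\bar Y$. In particular $\bar Y\ne0$, and hence $C\neq0$. In case III we divide $\Psi$ by $C$, which gives the normalization in \eqref{e-table}.

In case II, $n$ is even, so $S\to1$ and $T=O^*(e^{-x/2})$. By \eqref{e-growth}, $YT/g\to0$. So the multiple is $1/R_\infty$. \qed

\subsection*{Proof of Theorem \ref{thm-main}}

For $\gamma=1$ we have $\Exp\kappa^{\No}=\Prob(\No=0)=\Prob(\xi_1\le x)$. So \eqref{e-main} and (i) follow from cases I and II above. The functions \eqref{e-YXR} now involve only $f_-$ on $(0,x]$, and by \eqref{e-f} they are entire in $b$. Parts (ii) and (iv) follow from Lemma \ref{lem-Lax} and the limits found above.

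For (iii), note that $X=1$ at $b=0$. Near that point \eqref{e-Laxb} has the form
\[
 b\,\partial_b\Psi=(C_0+O(b))\Psi,\qquad
 C_0=\begin{pmatrix}-\nu&U&0\\0&0&0\\0&q&-\nu\end{pmatrix}.
\]
An analytic solution has $C_0\Psi|_{b=0}=0$. If $X=1$ there, then $\Psi|_{b=0}=(U/\nu,1,q/\nu)^t$. The eigenvalues of $C_0$ are $0,-\nu,-\nu$, so $k-C_0$ is invertible for every integer $k\ge1$. Hence all higher Taylor coefficients are determined. \qed

\subsection*{Proof of Corollary \ref{cor-LOE}}

For $A=B=0$ we have $b=\frac12$, $\mu=0$, $g=1$ and $\nu=n+\frac{a+1}2$. Put $\widetilde S=RS+YT$ and $\widetilde T=-2XS-RT$. By \eqref{e-ST} and \eqref{e-Laxx},
\[
 2x\widetilde S'=q(2XS+RT)=-q\widetilde T,\qquad
 2x\widetilde T'=-p(RS+YT)=-p\widetilde S .
\]
So $(\widetilde S,\widetilde T)$ solves \eqref{e-ST}. Its limit is $(Y_\infty,-R_\infty)$ for even $N$ and $(R_\infty,-2X_\infty)$ for odd $N$. Thus the right side of \eqref{e-all} equals $FS_\theta$, where $\theta=R_\infty/Y_\infty$ in case I, $\theta=2X_\infty/R_\infty$ in case II, and $\theta=0$ in cases III and IV. Gauss's second summation theorem states that
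\[
 {}_2F_1\bigl(u,v;\tfrac{u+v+1}2;\tfrac12\bigr)
 =\frac{\sqrt\pi\,\Gamma(\frac{u+v+1}2)}{\Gamma(\frac{u+1}2)\,\Gamma(\frac{v+1}2)} .
\]
It applies at $b=\frac12$ to $\chi$ and to $\chi'=\frac{n(n+a)}\nu\,{}_2F_1(n+1,n+a+1;\nu+1;b)$. With the duplication formula it gives
\[
 2\chi(\tfrac12)=2^\nu\Gamma(\nu)/\Lambda,\qquad \eta\chi'(\tfrac12)=2^\nu\Gamma(\nu)\,\Lambda .
\]
Hence $\theta=\sqrt\gamma/\Lambda$ in both cases I and II, which proves \eqref{e-LOE}.

For $\phi=(1,s,\dots,s^{2r-1})$, the determinant in \eqref{e-dB} is the confluent Vandermonde determinant $\Delta_r(y)^4$. So the left side of \eqref{e-LSE} equals $\Phi_{2r}/\Phi_\infty=FS_0$.

For the last assertion, let $N=2r$ and $B=\alpha>-\frac12$. Then $c=1$ in case III, and the entries of $e^{bs}G_+$ form a basis of the polynomials of degree less than $2r$. By the proof of Lemma \ref{lem-pf}, the particles of even index have density proportional to
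\[
 \Delta_r(y)^4\prod_je^{-2by_j}\frac{u(y_j)}{v(y_j)}=\Delta_r(y)^4\prod_jy_j^{2\alpha}e^{-y_j},
\]
as required. \qed

\subsection*{Proof of Proposition \ref{prop-spike}}

Delete the last column of $W$. The nonzero eigenvalues $y_j$ of the resulting Wishart matrix form an LSE with weight $y^{2|M-1-k|+1}e^{-y}$. The nonzero eigenvalues $z_i$ of $WW^*$ interlace with them and solve $\sum_jw_j/(z-y_j)=1$. Here the $w_j$ are independent, with density proportional to $we^{-w/\ell}$. If $M\le k$, the sum has one more term, with $y_0=0$ and with $w_0$ of density proportional to $w^{2(k-M)+1}e^{-w/\ell}$. Counting $y_0$ among the $y_j$ in that case,
\[
 \prod_jw_j=\frac{\prod_{i,j}|z_i-y_j|}{\Delta(y)^2},\qquad
 \sum_jw_j=\sum_iz_i-\sum_jy_j,\qquad
 \Bigl|\frac{\partial w}{\partial z}\Bigr|=\Bigl|\frac{\Delta(z)}{\Delta(y)}\Bigr| .
\]
Multiplying the densities shows that the interlaced sequence $z_1>y_1>z_2>\cdots$ has density \eqref{e-density} with the stated parameters. \qed

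\end{document}
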